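\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathcal R}
\newcommand{\Rc}{\check{\mathcal R}}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\Pm}{\mathcal P}
\newcommand{\Lax}{\mathscr L}
\newcommand{\A}{\mathfrak A}
\newcommand{\n}{\mathfrak n}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
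\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\Y}{\mathbb Y}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\st}{\mathsf s}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\title{Long-range integrable deformations are twists to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schouten and de Leeuw showed that the long-range deformations of a Yang-Baxter
integrable spin chain arise, at first order in the deformation parameter, from a
non-associative twist of its quantum group. We prove this to all orders, for
every regular $R$-matrix and every combination of local, boost and bilocal
generators. At each order we obtain an associative subalgebra, a regular Lax
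operator and an $R$-matrix, with a bound on the auxiliary space that cannot be
lowered in general. For a class of models that includes the $\mathfrak{gl}_n$
and generic XYZ chains, no generator is needed: every deformation of the
commuting charges comes from a twist, and its Lax operator obeys the same range
bound as its Hamiltonian. We also prove that the minimal interaction range
observed by Bargheer, Beisert and Loebbert is attained at all orders, and we
prove the conjectured formula for the undeformed charge densities.
\end{abstract}

\section{Introduction}
An integrable spin chain can be specified in two ways. One may list its
commuting local charges, or one may give a solution of the Yang-Baxter equation,
from which the charges follow through a Lax operator \cite{Faddeev}. The second
description contains more. It defines the model on a periodic chain of any
length, and it places the charges inside a quantum group, the FRT-bialgebra
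\cite{FRT}.

The long-range chains of planar $\mathcal N=4$ SYM \cite{BKS,BDS} are given in
the first way. Their charges $\Q_k(\lambda)$ are power series in a coupling
$\lambda$, and the range grows with the order. Beisert and Klose \cite{BK}
parametrised the $\mathfrak{gl}_n$ chains of this kind at low orders. Bargheer,
Beisert and Loebbert \cite{BBL1,BBL2} constructed commuting charges at all
orders from local, boost and bilocal generators. They observed that the range of
$\Q_k$ at order $\lambda^N$ can be reduced to $k+N$, and left the proof open.
Building on \cite{GP}, Lax operators were found at the lowest orders in
\cite{Gombor,dLR}, and Gombor asked whether every integrable long-range
Hamiltonian has one \cite{Gombor}. For nearest-neighbour Hamiltonians, a
difference-form $R$-matrix was recently derived from the Reshetikhin condition
\cite{SSI}. That result does not cover long-range chains.

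The closest earlier work is that of Schouten and de Leeuw \cite{SdL}. For each
of the three generators they gave a twist of a doubled FRT-bialgebra modulo
$\lambda^2$. They proved that its Drinfeld associator is trivial on a large
subalgebra, which yields Lax operators and $R$-matrices to that order. They left
open the higher orders, the existence of regular Lax operators in general, and a
conjecture on the undeformed charge densities.

In this paper we settle these three problems (Theorems~\ref{thm:twist},
\ref{thm:flow} and~\ref{thm:dens}) and prove that the range $k+N$ is attained
for every $R$-matrix (Theorem~\ref{thm:min}). We then drop the assumption that
the deformation has a generator. Under a non-degeneracy condition on the
undeformed Hamiltonian, every deformation of the commuting charges comes from a
twist (Theorem~\ref{thm:all}). This answers Gombor's question for these models,
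which include the $\mathfrak{gl}_n$ chains.

\subsection*{General overview}
Conjugation by a nearest-neighbour transfer matrix spreads a local operator
arbitrarily far to the right, but not at all to the left. We show that a
deformed transfer matrix has a Lax operator when a weaker form of this property
survives: at order $\lambda^N$ it may spread operators to the left by a bounded
number $m_N$ of sites. The auxiliary space then consists of $m_N+1$ copies of
the one-site space. The $R$-matrix and the twist follow from the commutativity
of the charges, and the associator is trivial modulo $\lambda^{N+1}$ on the
subalgebra
\begin{equation}\label{eq:sub}
\D_{m_N}=\mathcal A_0\oplus\big(\mathcal A^{(\geq1)}(\R)\bowtie_{\mathbf r}
\mathcal A_0^{(\geq m_N)}\big),
\end{equation}
written here in the notation of \cite{SdL}. It remains to bound the spreading,
and this can be done on the level of the charges. In the basic cases we find:
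\begin{center}
\begin{tabular}{lcc}
deformation & $m_N$ & regular Lax operator\\ \hline
local generator of range $k$ & $N(k-1)$ & yes\\
boost $\B[\Q_k]$, with deformed shift operator & $N(k-1)-1$ & no\\
bilocal $[\Q_k|\Q_\ell]$, $k<\ell$ & $N(\ell-1)$ & yes\\
boost $\B[\Q_k]$ & $N(k-1)$ & yes\\
chains of minimal range & $N$ & yes
\end{tabular}
\end{center}
For $N=1$, the first three rows give the subalgebras of
\cite[Propositions~3.3--3.5]{SdL}. The second, fourth and fifth rows are shown
to be optimal for the XXX chain.

\subsection*{Outline}
\begin{itemize}
\item \textbf{In Section~\ref{sec:review}}, we recall the doubled FRT-bialgebra
and the local charges, and state the formula for the charge densities.
\item \textbf{In Section~\ref{sec:long}}, we state the criterion for a twist,
apply it to three classes of deformations, and treat the XXX chain as an example.
\item \textbf{In Section~\ref{sec:disc}}, we list what remains open.
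\item \textbf{In Appendix~\ref{app}}, we give the proofs.
\end{itemize}

\noindent\textbf{Conventions.} The one-site space $V$ is complex with
$2\le\dim V<\infty$, $\g=\mathfrak{sl}(V)$, and $\Pm$ is the permutation. All
objects are formal power series in $\lambda$ and the spectral parameters, and
$\n$ is the ideal generated by these variables. We write $X^{[N]}$ for the
coefficient of $\lambda^N$ and $\equiv_N$ for equality modulo $\lambda^{N+1}$.
The algebra of local operators on the chain $\mathbb Z$ is $\A$, and $\A_I$ is
the subalgebra supported in $I$. A series lies in $\A_I$ if all its coefficients
do. The translation by one site to the right is $\sigma$, and $O_n=\sigma^n(O)$.
The normalised trace is $\langle\cdot\rangle$.

\section{Review of FRT-bialgebras}\label{sec:review}
\subsection{The doubled FRT-bialgebra and its twists}
Let $\R(u,v)\in\mathrm{End}(V\otimes V)[\![u,v]\!]$ solve the Yang-Baxter
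equation, with $\R(u,u)=\Pm$ and $\R_{12}(u,v)\R_{21}(v,u)=1$. It need not be of
difference form. Put $\Rc=\Pm\R$.

The double-crossed product $\D=\mathcal A(\R)\bowtie_{\mathbf r}\mathcal A_0$ of
\cite[Definition~3.1]{SdL} is generated by the coefficients of two matrix
corepresentations. These are $\T(u)$, from the FRT-bialgebra $\mathcal A(\R)$,
and a second copy $\mathcal S$ of $\T(0)$, which generates $\mathcal A_0$. To
write the relations we use \emph{words} $\bw=w_1\cdots w_n$, whose letters are
distinct spectral variables or the symbol $\circ$. Let $\T_\bw$ be the ordered
product whose $i$-th factor is $\T_i(w_i)$, or $\mathcal S_i$ if $w_i=\circ$.

To the exchange of the letters $w_i,w_{i+1}$ assign $\Rc_{i,i+1}(w_i,w_{i+1})$,
reading $\circ$ as $0$. If $\bw'$ is a rearrangement of $\bw$, let
$M^0_{\bw',\bw}$ be the product of these matrices along a sequence of exchanges
from $\bw$ to $\bw'$. By the three assumptions on $\R$, it does not depend on
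the sequence. The defining relations and the $r$-form of $\D$ are
\begin{equation}
M^0_{\bw',\bw}\T_\bw=\T_{\bw'}M^0_{\bw',\bw},\qquad
\mathbf r(\T_\bx,\T_\by)=\Pi_{\bx,\by}M^0_{\by\bx,\bx\by},
\end{equation}
where $\Pi_{\bx,\by}\colon V^{\otimes|\by|}\otimes V^{\otimes|\bx|}\to
V^{\otimes|\bx|}\otimes V^{\otimes|\by|}$ is the flip. The subalgebra $\D_d$ of
\eqref{eq:sub} is spanned by the coefficients of those $\T_\bw$ for which $\bw$
contains no variable or ends in $\circ^d$.

A bilinear form $\gamma$ on $\D$ is therefore a family of matrices
$\gamma_{\bx,\by}=\gamma(\T_\bx,\T_\by)$, compatible with renaming the
variables, such that
\begin{equation}\label{eq:nat}
(M^0_{\bx',\bx}\otimes M^0_{\by',\by})\,\gamma_{\bx,\by}
=\gamma_{\bx',\by'}\,(M^0_{\bx',\bx}\otimes M^0_{\by',\by}).
\end{equation}
It is a \emph{twist} if these matrices are invertible, and equal to $1$ when
$\bx$ or $\by$ is empty. The twisted product is
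$\T_\bx\cdot_\gamma\T_\by=\gamma_{\bx,\by}\T_{\bx\by}\gamma^{-1}_{\bx,\by}$. Its
associator and $r$-form are \cite{Drinfeld,SdL}
\begin{align}
\phi(\T_\bx,\T_\by,\T_\bz)&=(1\otimes\gamma_{\by,\bz})\,\gamma_{\bx,\by\bz}\,
\gamma^{-1}_{\bx\by,\bz}\,(\gamma^{-1}_{\bx,\by}\otimes1),\label{eq:assoc}\\
\mathbf r^\gamma(\T_\bx,\T_\by)&=\Pi_{\bx,\by}\,\gamma_{\by,\bx}\,
M^0_{\by\bx,\bx\by}\,\gamma^{-1}_{\bx,\by}.\label{eq:rg}
\end{align}

\subsection{Local charges}
Fix a basis of $\g$. A \emph{string} $\st$ is a product of basis elements placed
on a non-empty finite set of sites, with first site $l(\st)$ and last site
$r(\st)$. The strings and the identity form a basis of $\A$.

A \emph{homogeneous operator} is a formal sum $\Y=\sum_{n\in\mathbb Z}y_n$ with
$y\in\A$, where the densities $y$ and $y+O-\sigma(O)$ are identified. It has a
unique \emph{normal density}, made of a constant and of strings with $l=0$. It
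has \emph{range} at most $d+1$ if this density lies in $\A_{[0,d]}$. Homogeneous
operators form a Lie algebra, which acts on $\A$ by the derivations $\ad\Y$. We
set $\langle\Y\rangle=\langle y\rangle$, and we also write $\Y$ for the
corresponding sum on a long periodic chain.

The charges $\Q_k$ of the undeformed model are defined by
\begin{equation}\label{eq:G0}
\tr_a\R_{aL}(u,0)\cdots\R_{a1}(u,0)=\U\exp\G_0(u),\qquad
\G_0(u)=\sum_{k\ge2}\frac{u^{k-1}}{(k-1)!}\,\Q_k,
\end{equation}
where $\U$ is the shift operator. They commute, and $\Q_k$ is homogeneous of
range at most $k$.

\subsection{Algebraic charge densities}
With $X(u)=\R_{1n}(u,0)\cdots\R_{12}(u,0)$ and
$\tilde X(u)=\R_{1n}(0,u)\cdots\R_{n-1,n}(0,u)$, the algebraic charge densities
of \cite{SdL} at vanishing spectral parameters are
\begin{equation}
\mathcal Q^{(k)}_{1(2,\dots,n)}=\partial_u^{k-2}(X^{-1}\partial_uX)\big|_{u=0},
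\qquad
\tilde{\mathcal Q}^{(k)}_{(1,\dots,n-1)n}
=-\partial_u^{k-2}(\tilde X^{-1}\partial_u\tilde X)\big|_{u=0}.
\end{equation}
They vanish for $n=1$. The following statement is \cite[Conjecture~2.7]{SdL},
and it is proved in Appendix~\ref{app:dens}.

\begin{theorem}\label{thm:dens}
For $k\ge2$, both
$\mathcal Q^{(k)}_{1(2,\dots,k)}-\mathcal Q^{(k)}_{2(3,\dots,k)}$ and
$\tilde{\mathcal Q}^{(k)}_{(1,\dots,k-1)k}
-\tilde{\mathcal Q}^{(k)}_{(1,\dots,k-2)k-1}$
are densities for $\Q_k$ on every periodic chain of length $L\ge k$.
\end{theorem}

\section{Long-range deformed FRT-bialgebras}\label{sec:long}
An \emph{integrable long-range deformation} is a family of commuting homogeneous
series $\Q_k(\lambda)$, $k\ge2$, with $\Q_k(0)=\Q_k$. We collect them in
\begin{equation}\label{eq:G}
\G(u)=\sum_{k\ge2}\frac{u^{k-1}}{(k-1)!}\,\Q_k(\lambda).
\end{equation}
More generally, a \emph{generating function} is a homogeneous series $\G(u)$
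with $\G^{[0]}=\G_0$ and $[\G(u),\G(v)]=0$. It is \emph{regular} if $\G(0)=0$,
that is, if it has the form \eqref{eq:G}. A non-zero $\G(0)$ describes a
correction to the shift operator.

\subsection{Lax operators and causality}
A \emph{gate} is a series $g\in\A_{\ge0}$ with $g\equiv1\bmod\n$. A gate on the
sites $0,\dots,d+1$ defines a Lax operator with $d$ additional auxiliary spaces,
\begin{equation}\label{eq:lax}
\Lax^g_{(a,b_1,\dots,b_d)n}(u)
=\Pm_{an}\Pm_{b_1n}\cdots\Pm_{b_dn}\;g_{a,b_1,\dots,b_d,n}(u).
\end{equation}
It is \emph{regular} if $g(0)=1$. The gate $\Rc_{01}(u,0)$ gives the undeformed
operator $\R_{an}(u,0)\Pm_{b_1n}\cdots\Pm_{b_dn}$, and every deformation of that
operator has the form \eqref{eq:lax}. We say that $\Lax^g$ \emph{generates} $\G$
if, for each $\nu$ and all sufficiently large $L$,
\begin{equation}\label{eq:gen}
\tr_{\mathrm{aux}}\Lax^g_L(u)\cdots\Lax^g_1(u)\equiv\U^{d+1}\exp\G(u)\mod\n^\nu.
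\end{equation}

On the infinite chain, conjugation by $\U\exp\G(u)$ is the automorphism
$\tau_u=\sigma\,e^{\ad\G(u)}$.

\begin{definition}
A \emph{growth sequence} is a sequence $m=(m_N)_{N\ge0}$ of non-negative
integers with $m_0=0$ and $m_i+m_j\le m_{i+j}$. A linear map on $\A$ has
\emph{reach} at most $d$ if it maps $\A_{\ge n}$ into $\A_{\ge n-d}$ for all
$n$. We call $\tau_u$, and also $\G$, \emph{$m$-causal} if $\tau_u^{[N]}$ has
reach at most $m_N$ for every $N$.
\end{definition}

The essential point is that the bound holds uniformly for all powers of $u$. It
is necessary for the existence of a Lax operator, and it controls the ranges of
all charges:

\begin{proposition}\label{prop:nec}
Let $\G$ be a generating function.
\begin{enumerate}
\item[(i)] If a Lax operator \eqref{eq:lax} generates $\G$ modulo
$\lambda^{N+1}$, then $\tau_u^{[N]}$ has reach at most $d$. If $\G$ is also
regular, then $\Q_2^{[N]}$ has range at most $d+2$.
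\item[(ii)] If $\G$ is regular and $\tau_u^{[h]}$ has reach at most $m_h$ for
all $h\le N$, then $\Q_k^{[N]}$ has range at most $k+m_N$.
\end{enumerate}
\end{proposition}

\subsection{Deformation of the FRT-bialgebra}
Causality is also sufficient, and it gives the whole quantum group structure.
This and the previous statement are proved in Appendix~\ref{app:twist}.

\begin{theorem}\label{thm:twist}
Let $\G$ be an $m$-causal generating function. There are a twist
$\gamma=\epsilon\otimes\epsilon+\mathcal O(\lambda)$ of $\D$ and a gate $g(u)$,
with $g^{[0]}=\Rc_{01}(u,0)$ and $g^{[N]}\in\A_{[0,m_N+1]}$, such that the
following holds for every $N$, with $d=m_N$.
\begin{enumerate}
\item[(a)] The associator of $\gamma$ is trivial modulo $\lambda^{N+1}$ on
$\D_d\times\D_d\times\D_d$.
\item[(b)] The operators
$\Lax(u)=\mathbf r^\gamma(\T_{u\circ^d},\mathcal S)$ and
$\R^\gamma(u,v)=\mathbf r^\gamma(\T_{u\circ^d},\T_{v\circ^d})$ satisfy
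\begin{align*}
\R^\gamma_{AB}(u,v)\Lax_{An}(u)\Lax_{Bn}(v)
&\equiv_N\Lax_{Bn}(v)\Lax_{An}(u)\R^\gamma_{AB}(u,v),\\
\R^\gamma_{AB}(u,v)\R^\gamma_{AC}(u,w)\R^\gamma_{BC}(v,w)
&\equiv_N\R^\gamma_{BC}(v,w)\R^\gamma_{AC}(u,w)\R^\gamma_{AB}(u,v),
\end{align*}
where $A,B,C$ are copies of $V^{\otimes(d+1)}$. Modulo $\lambda^{N+1}$, the
matrix $\R^\gamma$ is regular and unitary.
\item[(c)] Modulo $\lambda^{N+1}$, the operator $\Lax$ equals $\Lax^g$ and
generates $\G$. If $\G$ is regular, then $g(0)=1$.
\end{enumerate}
Moreover, for every length $L\ge1$ there is a single series $t_L(u)$ with
$t_L\equiv_N\U^{-m_N}\tr_A\Lax_{AL}\cdots\Lax_{A1}$ for all $N$, and
$[t_L(u),t_L(v)]=0$ to all orders.
\end{theorem}

The last sentence includes the orders at which interactions wrap around the
chain, following the prescription of \cite{Gombor}. Twists are not unique, and
ours need not coincide with that of \cite{SdL} at first order. Two ideas in the
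proof have known counterparts. One-sided causality implies a sequential
structure for quantum operations \cite{ESW}, and commuting matrix product
operators yield an $R$-matrix through the fundamental theorem of matrix product
states (see \cite{VWV}). We do not use either result.

\subsection{The deformation equation}\label{sec:flow}
Let $\bA=\sum\fa_n$ and $\bB=\sum\fb_n$ commute with a homogeneous operator
$\Q$. Then there are local currents, unique up to constants, with
$[\fa_n,\Q]=\fj_n-\fj_{n-1}$ and $[\fb_n,\Q]=\fk_n-\fk_{n+1}$. The boost
$\B[\bB]=\sum n\fb_n$ and the bilocal operator
$[\bA|\bB]=\sum_{n\le n'}\fa_n\fb_{n'}$ act on $\Q$ by telescoping
\cite{BBL2,Pozsgay,PJT}:
\begin{equation}\label{eq:cur}
[\B[\bB],\Q]=\sum_n\fk_n,\qquad
[[\bA|\bB],\Q]=\sum_n(\fj_n\fb_n+\fa_n\fk_n).
\end{equation}
Any choice of the constants is allowed. The deformation equation of
\cite{BBL1,BBL2} is
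\begin{equation}\label{eq:def}
\frac{d\Q_r}{d\lambda}=[\X,\Q_r],\qquad
\X=\mathbb O+\sum_{k\ge3}\xi_k\,\B[\Q_k]
+\sum_{2\le k<\ell}\eta_{k\ell}\,[\Q_k|\Q_\ell].
\end{equation}
Here all charges are the deformed ones, $\mathbb O(\lambda)$ is a homogeneous
series, and $\xi_k(\lambda)$, $\eta_{k\ell}(\lambda)$ are scalar series, of
which finitely many contribute at each order. We use normal densities, and as in
\cite{SdL} the first density in $[\Q_k|\Q_\ell]$ is translated by $\ell-k$.
Other choices only change $\mathbb O$ \cite{BBL1}.

A growth sequence $m$ \emph{bounds} $\X$ if, for all $N\ge1$, the operator
$\mathbb O^{[N-1]}$ has range at most $m_N+1$ and
\begin{equation}
\xi_k^{[N-1]}=0\ \text{ for }k-1>m_N,\qquad
\eta_{k\ell}^{[N-1]}=0\ \text{ for }\ell-1>m_N.
\end{equation}
Every $\X$ is bounded by some $m$. In Appendix~\ref{app:flow} we prove:

\begin{theorem}\label{thm:flow}
Let $\R$ be arbitrary, let $\Q_k(\lambda)$ solve \eqref{eq:def}, and let $m$
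bound $\X$.
\begin{enumerate}
\item[(a)] The regular generating function \eqref{eq:G} is $m$-causal.
\item[(b)] Suppose that $\X$ contains only boosts and that $m_1\ge1$. Put
$A_k=\int_0^\lambda\xi_k$ and $\Q_1=\sum_kA_k\Q_k(\lambda)$. Then $\Q_1+\G(u)$
is $m'$-causal, where $m'_0=0$ and $m'_N=m_N-1$ for $N\ge1$.
\end{enumerate}
In both cases all conclusions of Theorem~\ref{thm:twist} hold.
\end{theorem}

\subsection{Deformations of minimal range}
The chains of \cite{BDS,BK} are shorter than Theorem~\ref{thm:flow} suggests,
because the longest terms cancel after a change of basis. Fix a growth sequence
$m$. Let $c_k$, $f_k$, $\beta_{k\ell}$ be scalar series that vanish at
$\lambda=0$ and satisfy
\begin{equation}\label{eq:mod}
c_k^{[N]}=f_k^{[N]}=0\ \text{ for }k-2>m_N,\qquad
\beta_{k\ell}^{[N]}=0\ \text{ for }\ell-1>m_N.
\end{equation}
Define the rapidity map $z(x)$, its inverse $x(z)$, and series $A_k(\lambda)$ by
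\begin{equation}\label{eq:rap}
z(x)=x+\sum_{k\ge3}c_kx^{2-k},\qquad
x(z)=z\exp\sum_{k\ge3}(k-2)!\,A_kz^{1-k}.
\end{equation}
The deformation has three steps. First, solve \eqref{eq:def} with boosts only
and $\xi_k=dA_k/d\lambda$. Second, put
\begin{equation}\label{eq:hat}
\hat\Q_k=\sum_{\ell\ge k}\frac{(k-2)!}{(\ell-2)!}\,
\big([z^{1-\ell}]\,x(z)^{1-k}\big)\,\Theta(\Q_\ell(\lambda)),
\end{equation}
where $[z^j]$ extracts a coefficient and
$\Theta=\cdots e^{-\lambda^2\ad\Y_2}e^{-\lambda\ad\Y_1}$ is a \emph{local
similarity}, with homogeneous $\Y_N$. Third, evolve these charges from $s=0$ to
$s=1$ by
\begin{equation}\label{eq:dress}
\partial_s\hat\Q_r=\sum_{2\le k<\ell}\beta_{k\ell}\,
[[\hat\Q_k|\hat\Q_\ell],\hat\Q_r].
\end{equation}

\begin{theorem}\label{thm:min}
For every $\R$, one can choose $\Theta$, commuting with the on-site symmetries
of $\R$, so that the generating function \eqref{eq:G} of the resulting charges
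$\hat\Q_k$ is $m$-causal. In particular, $\hat\Q_k^{[N]}$ has range at most
$k+m_N$. Furthermore, $\hat\Q_2+\sum_{k\ge2}f_k\hat\Q_k$ is the coefficient of
$u$ in a regular $m$-causal generating function built from the $\hat\Q_k$.
\end{theorem}

For $m_N=N$, the conditions \eqref{eq:mod} read
$c_k=\mathcal O(\lambda^{k-2})$ and
$\beta_{k\ell}=\mathcal O(\lambda^{\ell-1})$. These are the conditions on the
rapidity map and the dressing phase under which the range $k+N$ was observed in
\cite{BK,BBL1}. Theorem~\ref{thm:twist} then gives a regular Lax operator of
range $N+2$ at order $\lambda^N$, which is the form proposed in \cite{Gombor}.
The proof, in Appendix~\ref{app:min}, approximates $x^j\,dx/dz$ by a polynomial
in $z$. A similar approximation of $x^L$ underlies the known relation to
inhomogeneous chains \cite{BDS,BBL2,JKLS}.

\subsection{Arbitrary integrable deformations}
Let $\fh\in\g\otimes\g$ be the two-site part of the normal density of the
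undeformed $\Q_2$. For $X\in\g$ put $\mathsf L(X)=[\fh,1\otimes X]$ and
$\mathsf R(X)=[X\otimes1,\fh]$.

\begin{definition}
The $R$-matrix is \emph{non-degenerate} if $\mathsf L$ and $\mathsf R$ are
injective, and every $y\in\g\otimes\g$ with
$[\fh_{12},y_{23}]=[y_{12},\fh_{23}]$ is a multiple of $\fh$.
\end{definition}

These are the translation-invariant forms of two conditions introduced by Hokkyo
\cite{Hokkyo} to test for non-integrability. They involve only three sites.

\begin{proposition}\label{prop:rank}
If $\fh$ has full rank as a tensor in $\g\otimes\g$, then $\R$ is
non-degenerate. This covers the $\mathfrak{gl}_n$ chain with density $1-\Pm$,
and the spin-$\frac12$ XXZ and XYZ chains with $J_xJ_yJ_z\neq0$.
\end{proposition}

\begin{theorem}\label{thm:all}
Let $\R$ be non-degenerate and let $\Q_k(\lambda)$ be any integrable long-range
deformation. Let $m$ be a growth sequence such that $\Q_2^{[N]}$ has range at
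most $m_N+2$ for all $N$. Then there is a change of basis
\[
\hat\Q_2=\Q_2(\lambda),\qquad
\hat\Q_k=\Q_k(\lambda)+\sum_{\ell}c_{k\ell}(\lambda)\Q_\ell(\lambda),\qquad
c_{k\ell}=\mathcal O(\lambda),
\]
with finite sums at each order, whose generating function \eqref{eq:G} is
$m$-causal. Hence all conclusions of Theorem~\ref{thm:twist} hold, with a
regular Lax operator whose Hamiltonian is $\Q_2(\lambda)$.
\end{theorem}

Both statements are proved in Appendix~\ref{app:all}. A suitable $m$ always
exists, and no bound on the ranges of the higher charges is assumed. By
Proposition~\ref{prop:nec}, no regular Lax operator with a smaller auxiliary
space exists at any order where $\Q_2^{[N]}$ has range exactly $m_N+2$.

\subsection{Some examples}\label{sec:ex}
Take $V=\mathbb C^2$ and $\R(u,v)=(u-v-\Pm)/(u-v-1)$. Identify the state with
one flipped spin at site $n$ with $\omega^n$. If $S_0^+$ flips the spin at site
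$0$ of the vacuum $|\Omega\rangle$, we call $\tau(S_0^+)|\Omega\rangle$ the
\emph{symbol} of a map $\tau$. A map of reach at most $d$ has a symbol with a
pole of order at most $d$ at $\omega=0$. With $\zeta=\omega/(1-\omega)$, the
undeformed $\tau_u$ and $\ad\Q_k$ have the usual one-magnon eigenvalues as their
symbols:
\begin{equation}
\frac{\zeta-u}{\zeta+1-u}\qquad\text{and}\qquad
q_k(\omega)=(k-2)!\,\big((\zeta+1)^{1-k}-\zeta^{1-k}\big).
\end{equation}
The Laurent polynomial $q_k$ has a pole of order $k-1$.

\medskip\noindent\textbf{Boost deformations.} On one-magnon states, the boost of
a charge with symbol $q$ acts as $q\,\omega\partial_\omega$ plus a
multiplication operator. Solving \eqref{eq:def} by characteristics shows that a
pure boost deformation replaces $\omega$ in all symbols by the solution $W$ of
$W=\omega\exp\sum_kA_kq_k(W)$. For $\X=\B[\Q_k]$, Lagrange inversion gives
\begin{equation}
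q(W)^{[N]}=\frac1{N!}(\omega\partial_\omega)^{N-1}
\big(q_k^N\,\omega\partial_\omega q\big),\qquad N\ge1 .
\end{equation}
For $q=q_2$ the pole has order $N(k-1)+1$, so $\Q_2^{[N]}$ has range $N(k-1)+2$.
For $q=\omega$ it has order $N(k-1)-1$, and $W$ is the symbol of
$\sigma e^{\ad\Q_1}$. By Proposition~\ref{prop:nec}, both parts of
Theorem~\ref{thm:flow} are optimal for these generating functions, for all
$k\ge3$ and $N\ge1$.

\medskip\noindent\textbf{The Beisert-Dippel-Staudacher chain.} Take
$z=x-\lambda/x$, $\beta_{k\ell}=0$ and $m_N=N$ in Theorem~\ref{thm:min}. Then
$\hat\Q_2=\Theta(\Q_2-\frac\lambda2\Q_4+\cdots)$, which removes the term
$\frac\lambda2\Q_4$ found in \cite[Section~3.4]{SdL}. Put $x^+=x(\zeta)$ and
$x^-=x(\zeta+1)$, now with $\zeta=W/(1-W)$. Then $\omega=x^+/x^-$, and
$\hat\Q_2$ has symbol $E=1/x^--1/x^+$. The relation $z(x^-)-z(x^+)=1$ becomes
\begin{equation}
E+\lambda E^2=2-\omega-\omega^{-1}.
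\end{equation}
Thus $E^{[N]}$ has a pole of order $N+1$. This chain has a regular Lax operator
on $N+1$ auxiliary spaces at order $\lambda^N$, and none of the form
\eqref{eq:lax} on fewer.

\medskip\noindent\textbf{A degenerate model.} Theorem~\ref{thm:all} fails for
general $\R$. Take two decoupled XXX chains, with $\Q_k=\Q_k'+\Q_k''$, and let
$\Q_k(\lambda)=\Q_k+\lambda(-1)^k\Q_k'$. For any generating function built from
these charges, the symbols of $\tau_u^{[1]}$ for a magnon on the first and on
the second chain differ by
\[
-\frac{\zeta-u}{\zeta+1-u}\,\log\frac{1+u/\zeta}{1+u/(\zeta+1)}.
\]
For $j\ge2$, the coefficient of $u^j$ has leading term
$(-1)^j\big(\frac1j+\frac1{j-1}\big)\zeta^{1-j}$. The pole order is unbounded,
so no basis of these charges is $m$-causal for any $m$.

\section{Discussion and outlook}\label{sec:disc}
We have reduced the Yang-Baxter integrability of a long-range deformation to a
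bound on how far its transfer matrix spreads operators in one direction. For
every $R$-matrix, the bound holds for all solutions of the deformation equation.
For non-degenerate $R$-matrices, it holds in a suitable basis for all integrable
deformations. Several questions are not answered here.
\begin{itemize}
\item \textbf{Convergence.} The twist and the Lax operator are constructed
recursively, as formal series in $\lambda$ and the spectral parameters. We have
not proved convergence or given closed formulas.
\item \textbf{Classification.} Theorem~\ref{thm:all} avoids a classification of
the deformations. It does not decide whether the moduli of \cite{BK} are
complete, nor whether deforming $\Q_2$ and $\Q_3$ alone would suffice.
\item \textbf{Bilocal generators.} We have not shown that the value $N(\ell-1)$
is optimal for a single bilocal generator.
\item \textbf{Algebraic Bethe Ansatz.} The commuting series $t_L(u)$ exist at
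every length, but we have not determined their spectrum at wrapping orders.
\end{itemize}

\appendix
\section{Proofs}\label{app}
We begin with some standard facts. Possibly infinite linear combinations of
strings and the identity form an $\A$-bimodule. Such a combination commutes with
$\A_I$ exactly when none of its strings meets $I$. Reaches add under
composition, and growth sequences are non-decreasing. An automorphism $\tau$ is
$m$-causal exactly when, for all $N$,
\begin{equation}\label{eq:caus}
[O',\tau O]\equiv_N0\quad\text{for all }O'\in\A_{<p},\ O\in\A_{\ge q},\
q-p\ge m_N .
\end{equation}
Since $[O',\tau O]=\tau[\tau^{-1}O',O]$, condition \eqref{eq:caus} also implies
$(\tau^{-1})^{[N]}\A_{<p}\subseteq\A_{<p+m_N}$.

\begin{lemma}\label{lem:der}
\begin{enumerate}
\item[(i)] A derivation $\A_I\to\A$ equals $\ad Y$ for a unique combination $Y$
of strings meeting $I$. Finitely many of them meet any given site of $I$.
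\item[(ii)] A derivation of $\A$ that commutes with $\sigma$ equals $\ad\Y$ for
a homogeneous $\Y$, unique up to a constant. For $d\ge0$, it has reach at most
$d$ if and only if $\Y$ has range at most $d+1$.
\item[(iii)] Let $\beta\equiv\mathrm{id}\bmod\n$ be an automorphism that fixes
$\A_{\le0}$ and, for each $N$, fixes $\A_{>n+m_N}$ modulo $\lambda^{N+1}$. Then
$\beta=\Ad M$ for a unique $M\equiv1\bmod\n$ with prescribed
$\langle\log M\rangle\in\n$, and $M^{[N]}\in\A_{[1,n+m_N]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For finite $J\subseteq I$, the restriction to the matrix algebra $\A_J$ is
inner. The element of $\A$ implementing it is unique up to operators supported
outside $J$. This fixes the coefficients of the strings meeting $J$,
consistently as $J$ grows.

(ii) By uniqueness, the combination $Y$ in (i) is translation invariant. Let
$Y_-$ be its part with $l<-d$. For $O\in\A_{\ge0}$, the commutator $[Y_-,O]$
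consists of strings with $l<-d$, while $[Y-Y_-,O]\in\A_{\ge-d}$. So the reach is
at most $d$ exactly when $Y_-$ commutes with $\A_{\ge0}$, that is, when no
string of $Y$ has $l<-d$ and $r\ge0$.

(iii) Modulo $\lambda^{N+1}$, the map $\beta$ preserves the commutant
$\A_{[1,n+m_N]}$ of the two fixed algebras. This is a matrix algebra over a
local ring, so $\beta$ is inner. The implementing element is unique up to a
scalar, which the normalisation fixes. By uniqueness, the results for different
$N$ agree.
\end{proof}

For a gate $g$ define
\begin{equation}
\alpha^g_{\ge i}=\lim_{K\to\infty}\Ad(g_K\cdots g_{i+1}g_i),\qquad
\alpha^g=\lim_{i\to-\infty}\alpha^g_{\ge i}.
\end{equation}
Each gate that acts non-trivially costs a power of $\n$. Modulo $\n^\nu$, only
finitely many gates therefore affect a given local operator, and the limits
exist. They are trace-preserving automorphisms, and $\alpha^g$ commutes with
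$\sigma$. Moreover,
\begin{equation}\label{eq:gatereach}
g\in\A_{[0,d+1]}\bmod\lambda^{N+1}\quad\Longrightarrow\quad
(\alpha^g)^{[N]}\text{ has reach at most }d+1 .
\end{equation}
Indeed, for $O\in\A_{\ge n}$ the gates $g_j$ with $j<n-d-1$ act first and
commute with $O$. We also use that $\langle\log\cdot\rangle$ is additive on
products of series congruent to $1$ modulo $\n$.

\subsection{Proofs for the charge densities}\label{app:dens}
\begin{lemma}\label{lem:tr}
Let $g\in\A_{[0,d+1]}$ be a gate and let $t$ be the left side of \eqref{eq:gen}.
Let $\partial$ be $\partial_u$ or $\mathsf E=\lambda\partial_\lambda+u\partial_u$,
and put
\begin{equation}\label{eq:p}
\fp=\lim_{K\to\infty}g_{-K}^{-1}\cdots g_{-1}^{-1}\,(g^{-1}\partial g)\,
g_{-1}\cdots g_{-K}.
\end{equation}
\begin{enumerate}
\item[(i)] If $L>\nu(d+1)$, then
$t^{-1}\partial t\equiv\sum_{n=1}^L\fp_n\bmod\n^\nu$.
\item[(ii)] $\Lax^g$ generates $\G$ if and only if $\alpha^g=e^{\ad\G}$ and
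$\langle\log g\rangle=\langle\G\rangle$. The same is true modulo $\lambda^{N+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Number the auxiliary spaces $-d,\dots,0$. Moving all permutations to the
left gives $\Lax^g_L\cdots\Lax^g_1=\Pi\,g_{L-d-1}\cdots g_{-d}$, with a constant
permutation $\Pi$. Differentiating the factor $\Lax^g_L$ multiplies this on the
right by the translate by $L-d-1$ of \eqref{eq:p}, truncated at $K=L-1$. Modulo
$\n^\nu$ at most $\nu-1$ conjugations act non-trivially, and each extends the
support by at most $d+1$ sites. The multiplier therefore equals $\fp_{L-d-1}$
and is supported in $[L-\nu(d+1),L]\subseteq[1,L]$, so it can be taken out of
the trace. By cyclicity, the other terms of $\partial t$ are translates of this
one.

(ii) Take $\partial=\mathsf E$ and
$\mathbb K=\int_0^1e^{-\rho\ad\G}(\mathsf E\G)\,d\rho$. We have
\[
(\alpha^g)^{-1}\mathsf E\alpha^g=\ad\textstyle\sum_n\fp_n,\quad
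e^{-\ad\G}\mathsf Ee^{\ad\G}=\ad\mathbb K,\quad
\langle\fp\rangle=\mathsf E\langle\log g\rangle,\quad
\langle\mathbb K\rangle=\mathsf E\langle\G\rangle .
\]
On a long periodic chain, $e^{-\G}\mathsf Ee^{\G}\equiv\mathbb K\bmod\n^\nu$,
and $t\equiv\U^{d+1}\bmod\n$. A series $X$ is determined by its invertible
constant term and by $X^{-1}\mathsf EX$. By (i) and Lemma~\ref{lem:der}(ii),
both conditions are thus equivalent to $\sum_n\fp_n=\mathbb K$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:dens}}]
Let $g=\Rc_{01}(u,0)$ and $W_n=g_{n-1}\cdots g_1$. Up to constant permutations
on the left, $X=W_n$ and, by unitarity, $\tilde X=W_n^{-1}$. Hence
$X^{-1}\partial_uX=W_n^{-1}\partial_uW_n$ and
$-\tilde X^{-1}\partial_u\tilde X=(\partial_uW_n)W_n^{-1}$. The product rule
gives
\[
\mathcal Q^{(k)}_{1(2,\dots,k)}-\mathcal Q^{(k)}_{1(2,\dots,k-1)}
=\partial_u^{k-2}\big(W_{k-1}^{-1}\,g_{k-1}^{-1}(\partial_ug_{k-1})\,W_{k-1}\big)
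\big|_{u=0}=\partial_u^{k-2}\fp_{k-1}\big|_{u=0},
\]
because only $k-2$ gates in \eqref{eq:p} contribute to this derivative. By
Lemma~\ref{lem:tr}(i) with $d=0$ and $\nu=k-1$, this is a density for $\Q_k$
when $L\ge k$. Translating the subtracted term by one site does not change the
sum over the chain, which proves the first formula.

For the second formula, differentiate $\Lax^g_1$ instead, and take the
multiplier out of the trace on the left. The same count shows that
$(\partial_ut)t^{-1}$ has, modulo $u^{k-1}$ and for $L\ge k$, the density
$\Ad(g_{k-1}\cdots g_2)((\partial_ug_1)g_1^{-1})$. Its $(k-2)$-th derivative at
$u=0$ is $\tilde{\mathcal Q}^{(k)}_{(1,\dots,k-1)k}
-\tilde{\mathcal Q}^{(k)}_{(2,\dots,k-1)k}$. Since
$(\partial_ut)t^{-1}=t^{-1}\partial_ut$, translating the subtracted term
completes the proof.
\end{proof}

\subsection{Proofs for the Lax operators and the twist}\label{app:twist}
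\begin{proof}[\textbf{Proof of Proposition~\ref{prop:nec}}]
(i) The first claim follows from Lemma~\ref{lem:tr}(ii) and
\eqref{eq:gatereach}. For regular $\G$, the coefficient of $u$ in $\tau_u$ is
$\sigma\ad\Q_2$, so Lemma~\ref{lem:der}(ii) gives the second.

(ii) Put $\alpha=e^{\ad\G}=\mathrm{id}+\mathcal O(u)$. The coefficient of
$u^{k-1}\lambda^N$ in $\ad\G=\log\alpha$ is a sum of products of at most $k-1$
coefficients of $\alpha$, whose orders $h$ in $\lambda$ add up to $N$. Each has
reach at most $1+m_h$, so the product has reach at most $k-1+m_N$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:twist}}]
\emph{Step 1: the gate.} Call a gate \emph{admissible} if
$g^{[0]}=\Rc_{01}(u,0)$ and $g^{[N]}\in\A_{[0,m_N+1]}$. We construct one with
$\alpha^g=e^{\ad\G}$, starting from $g=\Rc_{01}(u,0)$. By \eqref{eq:G0} and
Lemma~\ref{lem:tr}(ii), the equality holds at $\lambda=0$. Suppose it holds
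modulo $\n^\nu$. The lowest-order difference of the two automorphisms is a
derivation that commutes with $\sigma$. Hence
\begin{equation}\label{eq:err}
e^{\ad\G}-\alpha^g\equiv\sum_\mu\mu\ad\Y_\mu\mod\n^{\nu+1},
\end{equation}
where $\mu=\lambda^Nu^j$ runs over the monomials of degree $\nu$ with $N\ge1$.
By causality and \eqref{eq:gatereach}, $\ad\Y_\mu$ has reach at most $m_N+1$. So
$\Y_\mu$ has a density $y_\mu\in\A_{[0,m_N+1]}$. The gate $g+\sum\mu y_\mu$ is
admissible and gives equality modulo $\n^{\nu+1}$.

In the limit, multiply $g$ by a scalar series so that
$\langle\log g\rangle=\langle\G\rangle$. If $\G(0)=0$, only monomials with
$j\ge1$ occur, and $g(0)=1$. By Lemma~\ref{lem:tr}(ii), $\Lax^g$ with $d=m_N$
generates $\G$ modulo $\lambda^{N+1}$.

\emph{Step 2: deformed exchange matrices.} Write $\alpha_u=\alpha^{g(u)}$,
$\alpha_{u,i}=\alpha^{g(u)}_{\ge i}$ and
$\alpha_\circ=\alpha_{\circ,i}=\mathrm{id}$. For a word of length $n$ put
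\[
\Gamma_\bw=\alpha_{w_1,1}\,\alpha_{w_2,2}\cdots\alpha_{w_n,n}.
\]
It fixes $\A_{\le0}$. We claim that
$\Gamma_\bw(O)\equiv_N\alpha_{w_1}\cdots\alpha_{w_n}(O)$ for
$O\in\A_{>n+m_N}$.

To see this, let $E_i$ be the set of series $O$ with
$O^{[h]}\in\A_{>i+m_{N-h}}$ for all $h\le N$. For $j<i$ we have
$g_j^{[h']}\in\A_{\le i+m_{h'}}$, so $g_j$ commutes with $E_i$ modulo
$\lambda^{N+1}$. Thus $\alpha_{u,i}\equiv_N\alpha_u$ on $E_i$. Also
$\alpha_uE_i\subseteq E_{i-1}$, since $\alpha_u^{[h']}$ has reach at most
$1+m_{h'}$ and $m_{N-h}-m_{h'}\ge m_{N-h-h'}$. Applying the factors of
$\Gamma_\bw$ one at a time proves the claim.

The $\alpha_u$ commute with each other. So if $\bw'$ is a rearrangement of
$\bw$, Lemma~\ref{lem:der}(iii) applies to $\Gamma_{\bw'}^{-1}\Gamma_\bw$.
Define $M_{\bw',\bw}$ by
\[
\Ad M_{\bw',\bw}=\Gamma_{\bw'}^{-1}\Gamma_\bw,\qquad
\langle\log M_{\bw',\bw}\rangle=\kappa(\bw)-\kappa(\bw').
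\]
Here $\kappa(\bw)=\sum_{i<j}\kappa(w_i,w_j)$, with
$\kappa(u,v)=\frac12\langle\log\Rc(u,v)\rangle$,
$\kappa(\circ,u)=-\langle\log g(u)\rangle$ and
$\kappa(u,\circ)=\kappa(\circ,\circ)=0$. By uniqueness,
\begin{equation}\label{eq:grp}
M_{\bw'',\bw'}M_{\bw',\bw}=M_{\bw'',\bw},\qquad M_{\bw,\bw}=1,\qquad
M_{\circ u,u\circ}=g_1(u).
\end{equation}
Also, $M$ is compatible with renaming variables, and it does not change when
$\circ$ is appended to both words.

Call a word \emph{$N$-padded} if it has no variable or ends in $\circ^{m_N}$.
Such words are closed under concatenation. Let $\by,\by'$ be $N$-padded
rearrangements of each other. Removing the padding and using the support bound
of Lemma~\ref{lem:der}(iii) shows that $M_{\by',\by}\in\A_{[1,|\by|]}$ modulo
$\lambda^{N+1}$. For arbitrary words $\bx,\bz$ we then have
\begin{equation}\label{eq:loc}
M_{\bx\by'\bz,\bx\by\bz}\equiv_N1\otimes M_{\by',\by}\otimes1 .
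\end{equation}
Indeed, the factors of $\Gamma$ that belong to $\bx$ cancel. So the left side
equals $\tilde\Gamma^{-1}(\sigma^{|\bx|}M_{\by',\by})$, where $\tilde\Gamma$ is
the product of the factors that belong to $\bz$, and $\tilde\Gamma$ fixes
$\A_{\le|\bx\by|}$.

Next, $M^{[0]}=M^0$. Every word is $0$-padded, so by \eqref{eq:grp} and
\eqref{eq:loc} it suffices to check the exchange $uv\to vu$. At $\lambda=0$ we
have $\Gamma_{uv}=\lim_K\Ad M^0_{\circ^Kuv,uv\circ^K}$, and
\[
\Rc_{K+1,K+2}(u,v)\,M^0_{\circ^Kuv,uv\circ^K}
=M^0_{\circ^Kvu,vu\circ^K}\,\Rc_{12}(u,v).
\]
Letting $K\to\infty$ gives $\Gamma_{uv}=\Gamma_{vu}\Ad\Rc_{12}(u,v)$. The
normalisations agree by unitarity.

\emph{Step 3: the twist.} Call a word \emph{sorted} if all its variables precede
all its letters $\circ$. For $\bw$ with $j$ variables, average over its $j!$
sorted rearrangements $\mathbf v$:
\begin{equation}
\F_\bw=\frac1{j!}\sum_{\mathbf v}M_{\bw,\mathbf v}M^0_{\mathbf v,\bw}.
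\end{equation}
Then $\F_\bw=1+\mathcal O(\lambda)$, and \eqref{eq:grp} gives
\begin{equation}\label{eq:int}
M_{\bw',\bw}\F_\bw=\F_{\bw'}M^0_{\bw',\bw}.
\end{equation}
If $\bw$ is $N$-padded, so is each $\mathbf v$, and $\F_\bw$ acts on $|\bw|$
sites modulo $\lambda^{N+1}$.

For sorted $\bx,\by$, define $\gamma_{\bx,\by}^{[N]}$ by
\begin{equation}\label{eq:gam}
\gamma_{\bx,\by}\equiv_N(\F_\bx\otimes\F_\by)^{-1}\F_{\bx\by}
\end{equation}
if both words are $N$-padded, and let it be zero otherwise. This is consistent,
since an $N$-padded word is $h$-padded for $h\le N$. On $N$-padded words,
\eqref{eq:loc} gives
$M_{\bx'\by',\bx\by}\equiv_NM_{\bx',\bx}\otimes M_{\by',\by}$. With
\eqref{eq:int}, it follows that the right side of \eqref{eq:gam} satisfies
\eqref{eq:nat} modulo $\lambda^{N+1}$ on all $N$-padded words. Since $M^0$ does
not depend on $\lambda$, the family $\gamma$ satisfies \eqref{eq:nat} exactly on
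sorted words.

Extend $\gamma$ to all words by \eqref{eq:nat}. It is then a twist of $\D$, and
\eqref{eq:gam} holds for all $N$-padded words. For three such words,
\[
(1\otimes\gamma_{\by,\bz})\gamma_{\bx,\by\bz}
\equiv_N(\F_\bx\otimes\F_\by\otimes\F_\bz)^{-1}\F_{\bx\by\bz}
\equiv_N(\gamma_{\bx,\by}\otimes1)\gamma_{\bx\by,\bz}.
\]
By \eqref{eq:assoc}, this proves (a).

\emph{Step 4: Lax operators.} Let $d=m_N$. The words $\circ$ and $u\circ^d$ are
$N$-padded and have $\F=1$. For any two of them, \eqref{eq:rg}, \eqref{eq:int}
and \eqref{eq:gam} give
$\mathbf r^\gamma(\T_\bx,\T_\by)\equiv_N\Pi_{\bx,\by}M_{\by\bx,\bx\by}$. With
\eqref{eq:grp} this shows $\Lax\equiv_N\Lax^g$, which completes (c).

The order of three such words can be reversed by neighbouring exchanges in two
ways. By \eqref{eq:grp} and \eqref{eq:loc}, the two products agree modulo
$\lambda^{N+1}$. These are the RLL relation and the Yang-Baxter equation in
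braid form. Unitarity follows from \eqref{eq:grp}. At $u=v$ the two words in
$M_{v\circ^du\circ^d,u\circ^dv\circ^d}$ have the same $\Gamma$ and $\kappa$,
which gives regularity. This proves (b).

Finally, if $g$ acts on $d+2$ sites, passing from $d$ to $d+1$ in \eqref{eq:lax}
multiplies $\Lax^g$ by $\Pm_{b_{d+1}n}$ on the right. This multiplies the
transfer matrix by $\U$. The truncations of $t_L$ are therefore compatible. They
commute at each order by the RLL relation, since $\R^\gamma$ is invertible.
\end{proof}

\subsection{Proofs for the deformation equation}\label{app:flow}
We consider flows $\partial_s\Q=[\X,\Q]$ with $\X=\mathcal O(\lambda)$, whose
coefficients are polynomials in $s$. Equation \eqref{eq:dress} has this form. So
does \eqref{eq:def}, for the charges $\Q_k(s\lambda)$ and the generator
$\lambda\X(s\lambda)$. In \eqref{eq:cur}, a boost is the bilocal operator with
$\fa=1$ and $\fj=0$, so it needs no separate treatment.

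Such flows can be solved order by order, because they preserve commutativity
\cite{BBL1}. For a local generator this is the Jacobi identity. For a bilocal
one, let $\Q,\Q'$ commute, with currents $\fj,\fk$ and $\fj',\fk'$. Then
$[\fj,\Q']-[\fj',\Q]$ is translation invariant and traceless, hence zero, and
likewise for $\fk$. Therefore
\[
[[\X,\Q],\Q']-[[\X,\Q'],\Q]
=\sum_n\big(\fj_{n-1}\fk'_n-\fj_n\fk'_{n+1}
-\fj'_{n-1}\fk_n+\fj'_n\fk_{n+1}\big)=0 .
\]

\begin{lemma}\label{lem:flow}
Let $\partial_s\G=[\X,\G]$, with $\G$ $m$-causal at $s=0$. Let $\X$ be a sum of
terms $\lambda^i\mathbb O$ and $\lambda^i[\bA|\bB]$, where $i\ge1$ and $\bA,\bB$
commute with $\G$. Suppose that, whenever $i+h\le N$, the coefficients of
$\lambda^h$ in the densities of such a term lie in $\A_{[0,m_i+m_h]}$. Then
$\tau_u^{[h]}$ has reach at most $m_h$ for all $h\le N$ and all $s$.
\end{lemma}
\begin{proof}
By induction we may assume the claim for $h<N$. Put
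$\alpha^\rho=e^{\rho\ad\G}$ and $\alpha=\alpha^1$. Let $O'\in\A_{<p}$ and
$O\in\A_{\ge q}$ with $q-p\ge1+m_N$. By \eqref{eq:caus}, it suffices to show
$[O',(\partial_s\alpha)O]\equiv_N0$. We use
\[
\partial_s\alpha=\int_0^1\alpha^\rho\ad[\X,\G]\,\alpha^{1-\rho}\,d\rho,\qquad
\int_0^1\alpha^\rho\,[\delta,\ad\G]\,\alpha^{1-\rho}\,d\rho=[\delta,\alpha],
\]
where $\delta$ is any derivation, and treat each term of $\X$ separately. A
local term contributes $\lambda^i[\ad\mathbb O,\alpha]$. Modulo $\lambda^{N+1}$
this has reach at most $1+m_N$, as required.

For a bilocal term, let $X_K=\sum_{-K\le n\le n'\le K}\fa_n\fb_{n'}$, and let
$\fj,\fk$ be the currents with respect to $\G$. Telescoping gives
\[
[X_K,\G]=\sum_{|n|\le K}\big(\fj_n\fb_n+\fa_n\fk_n
-\fj_{-K-1}\fb_n-\fa_n\fk_{K+1}\big).
\]
Work modulo an arbitrary power of $\n$ and take $K$ large. Since $\alpha^\rho$
commutes with $\ad\bA$ and $\ad\bB$, the contribution to $(\partial_s\alpha)O$
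is $\lambda^i$ times
\begin{equation}\label{eq:bil}
[X_K,\alpha O]-\alpha[X_K,O]+\bar\fj_{-K-1}[\bB,\alpha O]
+[\bA,\alpha O]\,\bar\fk_{K+1},
\end{equation}
where $\bar\fj=\int_0^1\alpha^\rho(\fj)\,d\rho$, and similarly for $\bar\fk$.

Suppose for a moment that $\fa,\fb\in\A_{[0,d]}$, $P'\in\A_{<p'}$ and
$P\in\A_{\ge q'}$, with $q'-p'\ge d$. A translated density that meets $P'$
starts before $p'$, and one that meets $P$ starts at or after $p'$. Hence
\[
[P',[\fa_n\fb_{n'},P]]=[P',\fa_n][\fb_{n'},P]+[\fa_n,P][P',\fb_{n'}].
\]
The first term can be non-zero only for $n<n'$, and the second only for $n>n'$.
For large $K$ it follows that
\begin{equation}\label{eq:split}
[P',[X_K,P]]=[P',\bA][\bB,P],\qquad[P',[\bA,P]]=[P',[\bB,P]]=0 .
\end{equation}

Apply this to $\fa^{[h_1]}$ and $\fb^{[h_2]}$, and to the pairs
$(O',\alpha^{[h_3]}O)$ and $((\alpha^{-1})^{[h_3]}O',O)$, where
$h_1+h_2+h_3\le N-i$. By the induction hypothesis, both pairs have
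\[
q'-p'\ge m_N-m_{h_3}\ge m_i+\max(m_{h_1},m_{h_2}),
\]
so \eqref{eq:split} applies. Modulo $\lambda^{N-i+1}$, the last two terms of
\eqref{eq:bil} therefore commute with $O'$, and
\[
[O',\alpha[X_K,O]]=\alpha[\alpha^{-1}O',[X_K,O]]
\equiv\alpha\big([\alpha^{-1}O',\bA][\bB,O]\big)
=[O',\bA][\bB,\alpha O]\equiv[O',[X_K,\alpha O]].
\]
So \eqref{eq:bil} commutes with $O'$ modulo $\lambda^{N-i+1}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:flow}}]
(a) Suppose that $\tau_u^{[h]}$ has reach at most $m_h$ for $h<N$. By
Proposition~\ref{prop:nec}(ii), the normal density of $\Q_k^{[h]}$ lies in
$\A_{[0,k-1+m_h]}$ for $h<N$. Since $m$ bounds $\X$, the hypothesis of
Lemma~\ref{lem:flow} holds, and we obtain the bound for $h=N$. The case $N=0$ is
\eqref{eq:gatereach}.

(b) Now $\ad\X$ is a derivation of $\A$. Define the automorphism $\Phi$ by
$\partial_\lambda\Phi=(\ad\X)\Phi$ and $\Phi^{[0]}=\mathrm{id}$. Then
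$\ad\Q_k(\lambda)=\Phi\,\ad\Q_k(0)\,\Phi^{-1}$. Translating $\B[\Q_k]$ by one
site subtracts $\Q_k$, so
\[
\partial_\lambda(\Phi^{-1}\sigma\Phi)
=-\sum_k\xi_k\ad\Q_k(0)\;\Phi^{-1}\sigma\Phi .
\]
Integrating gives
\begin{equation}\label{eq:shift}
\Phi\sigma\Phi^{-1}=\sigma e^{\ad\Q_1}.
\end{equation}
Thus $\tau=\sigma e^{\ad(\Q_1+\G)}$ equals $\Phi\tau^{[0]}\Phi^{-1}$.

Write $\X=\sum n\,\mathfrak x_n$. By (a) and Proposition~\ref{prop:nec}(ii),
$\mathfrak x^{[i-1]}\in\A_{[0,m_i]}$. Since $\tau$ commutes with the charges, we
may replace $\X$ by $\X_c=\sum(n-c)\mathfrak x_n$ for any $c$:
\[
N\tau^{[N]}=\sum_{i=1}^N\big[\ad\X_c^{[i-1]},\tau^{[N-i]}\big].
\]
Apply this to $\A_{\ge q}$ with $c=q-m_N$. By induction, the terms with $i<N$
have reach at most $m_i+m_{N-i}-1\le m_N-1$. For $i=N$, the densities with $n<c$
commute with $\A_{\ge q}$, and the one with $n=c$ has coefficient zero. So
$\ad\X_c^{[N-1]}$ maps $\A_{\ge q}$ into $\A_{\ge c+1}$. As $\tau^{[0]}$ has
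reach $0$, this term also maps $\A_{\ge q}$ into $\A_{\ge q-m_N+1}$.
\end{proof}

\subsection{Proofs for the minimal range}\label{app:min}
The following lemma produces the local similarity.

\begin{lemma}\label{lem:str}
Let $\Phi,\Psi$ be automorphisms of $\A[\![\lambda]\!]$ that equal the identity
at $\lambda=0$. For an automorphism $\tau$ that commutes with $\sigma$, consider
the condition
\begin{equation}\label{eq:star}
[\Phi(\A_{<0}),\,\tau\sigma^j\Psi(\A_{\ge0})]\equiv_N0\quad
\text{for all }N\text{ and all }j\ge m_N .
\end{equation}
If it holds for $\tau=\mathrm{id}$, then there is a local similarity $\Theta$
such that $\Theta\tau\Theta^{-1}$ is $m$-causal for every $\tau$ that
satisfies it.
\end{lemma}
\begin{proof}
Write $\Phi_j=\sigma^j\Phi\sigma^{-j}$, and similarly $\Psi_j$. Condition
\eqref{eq:star} is preserved when $\Phi,\Psi,\tau$ are replaced by
$\Theta\Phi,\Theta\Psi,\Theta\tau\Theta^{-1}$. We first use this freedom to
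arrange that, for all $h$,
\begin{equation}\label{eq:straight}
\Psi^{[h]}(\A_{\ge0})\subseteq\A_{\ge-m_h},\qquad
\Phi^{[h]}(\A_{<0})\subseteq\A_{<m_h}.
\end{equation}

Assume \eqref{eq:straight} for $h<N$, and put $d=m_N$. Let $\pi$ be the
projection onto the strings with $l<-d$. It is a map of
$\A_{\ge-d}$-bimodules. For $0<h<N$, products of values of $\Psi^{[h]}$ and
$\Psi^{[N-h]}$ on $\A_{\ge0}$ lie in $\A_{\ge-d}$, so $\pi\Psi^{[N]}$ is a
derivation on $\A_{\ge0}$. By Lemma~\ref{lem:der}(i) it equals $\ad Y$, and
$Y=\pi Y$ by uniqueness. Thus $Y$ consists of strings with $l<-d$ and $r\ge0$.
In the same way, $\Phi^{[N]}=\ad Y'$ on $\A_{<0}$ modulo $\A_{<d}$, where $Y'$
consists of strings with $l<0$ and $r\ge d$.

Let $j\ge d$, $O'\in\A_{<0}$ and $O\in\A_{\ge j}$. In the coefficient of
$\lambda^N$ in $[\Phi O',\Psi_jO]\equiv_N0$, the mixed terms vanish because
$m_h\le j-m_{N-h}$. What remains is $[[Y'-\sigma^jY,O'],O]=0$. So $Y'-\sigma^jY$
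contains no string with $l<0$ and $r\ge j$. In terms of coefficients,
\begin{equation}\label{eq:coef}
Y'(\st)=Y(\sigma^{-j}\st)\qquad\text{if }l(\st)<0\text{ and }d\le j\le r(\st).
\end{equation}

Fix a string $\st_0$ with $l=-1$ and $r\ge d$. Its translates that can occur in
$Y$ are the $\sigma^{-j}\st_0$ with $d\le j\le r(\st_0)$. By \eqref{eq:coef},
they all have coefficient $Y'(\st_0)$. By \eqref{eq:coef} with $j=d$, so do all
its translates that can occur in $Y'$. Let $\Y_N$ have the density
$\sum_{\st_0}Y'(\st_0)\st_0$, which is a finite sum by Lemma~\ref{lem:der}(i).
Then $Y$ is the part of $\Y_N$ with $l<-d$, $r\ge0$, and $Y'$ is the part with
$l<0$, $r\ge d$. Composing $\Phi$ and $\Psi$ with $e^{-\lambda^N\ad\Y_N}$
therefore gives \eqref{eq:straight} for $h=N$.

Now assume \eqref{eq:straight} for all $h$. Any $O\in\A_{\ge q}$ can be written
as $\sum_h\lambda^h\Psi_{q-m_h}(O^{(h)})$ with $O^{(h)}\in\A_{\ge q-m_h}$: take
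$O^{(0)}=O$ and $O^{(h)}=-\sum_{i<h}\Psi^{[h-i]}_{q-m_i}(O^{(i)})$. Likewise,
any $O'\in\A_{<p}$ equals $\sum_{h'}\lambda^{h'}\Phi_{p+m_{h'}}(O'^{(h')})$ with
$O'^{(h')}\in\A_{<p+m_{h'}}$. If $q-p\ge m_N$ and $h+h'\le N$, then
$(q-m_h)-(p+m_{h'})\ge m_{N-h-h'}$. Applying a translate of \eqref{eq:star} to
each pair $(h,h')$ gives \eqref{eq:caus}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:min}}]
Consider series $F=z^n(1+\sum_{j\ge1}F_jz^{-j})$ with $F_j\in\n$ and $F_j\to0$
in the $\n$-adic topology. They form a group. Using the undeformed charges,
define the homomorphism
\[
\tau^0[F]=\sigma^n\exp\Big(-\sum_{k\ge2}
\frac{[z^{1-k}]\log(F/z^n)}{(k-2)!}\,\ad\Q_k(0)\Big).
\]
Then $\tau^0[z-u]$ is the undeformed $\tau_u$, which has reach $0$. Hence
$\tau^0[\prod_i(z-u_i)]$ has reach $0$. This is a power series in the elementary
symmetric functions of the $u_i$, and these are algebraically independent. It
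follows that $\tau^0[F]$ has reach $0$ for every polynomial $F$ in the group. If
$F$ is a polynomial modulo $\lambda^{N+1}$, the same holds modulo
$\lambda^{N+1}$.

Put $f(x)=1+\sum_{k\ge2}(k-2)!f_kx^{2-k}$ and $x'=dx/dz$, and let $P(x)$ be $1$
or $x-uf(x)$. We claim that $P(x)\,x^jx'$ is a polynomial in $z$ modulo
$\lambda^{N+1}$ whenever $j\ge m_N$. For $i\ge0$, a change of variable in the
formal residue gives
\[
[z^{-i-1}]\,P(x)\,x^jx'=[x^{-1}]\,z(x)^iP(x)\,x^j .
\]
The series whose coefficient of $\lambda^h$ has a pole of order at most $m_h$ at
$x=0$, for every $h$, form a ring. By \eqref{eq:mod}, it contains $z(x)$ and
$P(x)$. So the right side vanishes modulo $\lambda^{N+1}$, as claimed.

Let $\Phi$ be the automorphism of the boost deformation. By \eqref{eq:rap} and
\eqref{eq:shift}, $\Phi\tau^0[x]\Phi^{-1}=\sigma$. Set $\Psi=\Phi\tau^0[x']$
and $\tau=\Phi\tau^0[P(x)]\Phi^{-1}$. Then
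\[
\tau\sigma^j\Psi=\Phi\,\tau^0[P(x)\,x^jx'].
\]
For $j\ge m_N$ this maps $\A_{\ge0}$ into $\Phi(\A_{\ge0})$ modulo
$\lambda^{N+1}$. So \eqref{eq:star} holds for both choices of $P$, and
Lemma~\ref{lem:str} provides a $\Theta$ that does not depend on $f$. Its
construction does not depend on the basis of $\g$, so it commutes with the
on-site symmetries of $\R$.

For $P=x-uf(x)$, the $m$-causal automorphism $\Theta\tau\Theta^{-1}$ equals
$\sigma e^{\ad\G_f}$, where by \eqref{eq:hat}
\[
\G_f(u)=-\sum_{k\ge2}\frac{[x^{1-k}]\log(1-uf(x)/x)}{(k-2)!}\,\hat\Q_k
=u\Big(\hat\Q_2+\sum_kf_k\hat\Q_k\Big)+\mathcal O(u^2).
\]
For $f=1$ this is the generating function \eqref{eq:G} of the $\hat\Q_k$. It
stays $m$-causal along \eqref{eq:dress}, by the induction used for
Theorem~\ref{thm:flow}(a). In particular, the hypothesis of
Lemma~\ref{lem:flow} on the densities holds for all $N$. Each $\G_f$ is a fixed
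combination of the $\hat\Q_k$ and obeys the same flow, so it stays $m$-causal as
well.
\end{proof}

\subsection{Proofs for arbitrary deformations}\label{app:all}
The next lemma is a variant of \cite[Theorem~2]{Hokkyo}. We include a proof for
the infinite chain.

\begin{lemma}\label{lem:top}
Let $\R$ be non-degenerate and $d\ge1$. If $\Y$ is homogeneous and
$[\Q_2(0),\Y]$ has range at most $d+2$, then $\Y$ is a finite combination of the
$\Q_k(0)$ plus an operator of range at most $d+1$.
\end{lemma}
\begin{proof}
For an operator $\Y$ of range at most $j+1$, with $j\ge1$, let
$y\in\g\otimes\mathrm{End}(V)^{\otimes(j-1)}\otimes\g$ be the part of its normal
density with $r=j$. We call $y$ its top part. Let $\mathsf L$ act on the first
tensor factor and $\mathsf R$ on the last. These actions commute when there are
at least two factors. The part of $[\Q_2(0),\Y]$ with $r-l=j+1$ has density
$\mathsf Ly-\mathsf Ry$. Let $K_j$ be the space of $y$ for which this vanishes.

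By assumption $K_1=\mathbb C\fh$. Let $j\ge2$ and $y\in K_j$. Let $\mathsf R^-$
be a left inverse of $\mathsf R$, acting on the last two factors. These do not
include the first factor of $y$, so
$y=\mathsf R^-\mathsf Ly=\mathsf Ly'$ with $y'=\mathsf R^-y$. Then
$\mathsf L(\mathsf Ly'-\mathsf Ry')=\mathsf Ly-\mathsf Ry=0$, and injectivity of
$\mathsf L$ gives $y'\in K_{j-1}$. Hence
$K_j\subseteq\mathbb C\,\mathsf L^{j-1}\fh$.

Consider the coefficient of $u^{j-1}$ in \eqref{eq:p}, for $g=\Rc_{01}(u,0)$ and
$\partial=\partial_u$. Strings with $r-l=j$ arise only when each of
$g_{-1},\dots,g_{1-j}$ acts to first order. So the top part of $\Q_{j+1}(0)$ is
$(j-1)!\,(-\mathsf L)^{j-1}\fh$.

Now let $\Y$ be as in the statement, with range $j+1>d+1$. Its top part lies in
$K_j$. Subtracting a multiple of $\Q_{j+1}(0)$ lowers the range and does not
change the commutator. Repeating this proves the lemma.
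\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:all}}]
We repeat Step~1 of the proof of Theorem~\ref{thm:twist}, but now correct $\G$
together with $g$. Start from \eqref{eq:G} and $g=\Rc_{01}(u,0)$. Suppose that
$\G$ is a combination of the $\Q_k(\lambda)$, that $g$ is admissible, and that
$e^{\ad\G}$ and $\alpha^g$ agree at $\lambda=0$, at $u=0$, and modulo $\n^\nu$.
Define $\Y_\mu$ by \eqref{eq:err}, where now $\mu=\lambda^Nu^j$ has $N,j\ge1$.

The derivation $\ad\Q_2(\lambda)$ commutes with $e^{\ad\G}$. Taking its
commutator with \eqref{eq:err} shows that $-\ad[\Q_2(0),\Y_\mu]$ is the
coefficient of $\mu$ in $[\ad\Q_2(\lambda),\alpha^g]$. By hypothesis
$\ad\Q_2^{[i]}$ has reach at most $1+m_i$, and by \eqref{eq:gatereach}
$(\alpha^g)^{[N-i]}$ has reach at most $1+m_{N-i}$. So this coefficient has
reach at most $2+m_N$, and $[\Q_2(0),\Y_\mu]$ has range at most $m_N+3$. By
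Lemma~\ref{lem:top},
\[
\Y_\mu=\sum_kc_{\mu,k}\Q_k(0)+\sum_n(y_\mu)_n,\qquad y_\mu\in\A_{[0,m_N+1]}.
\]
For $j=1$ we have $\Y_\mu=\Q_2^{[N]}$ up to a constant, and we take
$c_{\mu,k}=0$.

Replace $\G$ by $\G-\sum_{\mu,k}\mu\,c_{\mu,k}\Q_k(\lambda)$ and $g$ by
$g+\sum_\mu\mu\,y_\mu$. The assumptions now hold with $\nu+1$ in place of $\nu$.
In the limit $e^{\ad\G}=\alpha^g$ with $g$ admissible, so $\G$ is $m$-causal by
\eqref{eq:gatereach}. All changes to $\G$ are multiples of $\lambda u^2$, and
each monomial occurs once. Its coefficients therefore have the stated form.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:rank}}]
Write $\fh=\sum_aA_a\otimes B_a$ with two bases of $\g$. The maps
$\mathsf L,\mathsf R$ are injective because $\g$ has trivial centre. Any
$y\in\g\otimes\g$ can be written as
$\sum A_a\otimes\chi(B_a)=\sum\psi(A_a)\otimes B_a$ with linear maps
$\chi,\psi$. The equation for $y$ becomes $[X,\psi Y]=[\chi X,Y]$ for all
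$X,Y\in\g$.

Multiplying by $Y$ and taking the trace gives $[\psi Y,Y]=0$. Polarising gives
$[\psi X,Y]=[X,\psi Y]$, so $\chi=\psi$. For every $Z\in\g$ it follows that
\[
\tr([\psi X,Y]Z)=\tr([Z,\psi X]Y)=\tr([\psi Z,X]Y)=\tr(\psi(Z)[X,Y]).
\]
Thus $\psi X$ commutes with everything that commutes with $X$, so it is a
polynomial in $X$. For a nilpotent $X$ of rank one, this means $\psi X=c_XX$,
and $c_X=c_Y$ whenever $[X,Y]\ne0$. These matrices form an irreducible variety
that spans $\g$, so any two of them fail to commute with a suitable third. Hence
$\psi$ is a scalar and $y\in\mathbb C\fh$.

In the examples, $\fh$ is a multiple of the Casimir tensor, or is
$\sum_aJ_a\,S^a\otimes S^a$. Both have full rank.
\end{proof}

\end{document}
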